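\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\con}{\operatorname{\mathsf{con}}}
\newcommand{\ini}{\operatorname{\mathsf{ini}}}
\newcommand{\fin}{\operatorname{\mathsf{fin}}}
\newcommand{\var}{\operatorname{\mathsf{var}}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\tl}{\mathsf{t}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\vB}{\mathbf{B}}\newcommand{\vC}{\mathbf{C}}
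\newcommand{\vU}{\mathbf{U}}\newcommand{\vV}{\mathbf{V}}
\newcommand{\vW}{\mathbf{W}}\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}

\begin{document}

\title[Joins of Cross varieties of aperiodic semigroups]{Two Cross varieties of aperiodic semigroups whose join has continuum many subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety is small if it has finitely many subvarieties, and Cross if it is also finitely based and finitely generated. We construct a Cross variety of aperiodic semigroups whose join with the variety generated by a three-element band covers it and has continuum many subvarieties. This answers a question of Jackson on joins of small semigroup varieties. It also shows that the ascending chain condition for semigroup varieties is preserved by neither joins nor covers, which answers a question of Shevrin, Vernikov and Volkov. In addition, we describe all small varieties of aperiodic semigroups that exclude this band or its dual.
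\end{abstract}

\maketitle

\section{Introduction}

A variety of algebras is \textit{small} if its lattice of subvarieties is finite. A small variety is \textit{Cross} if it has a finite identity basis and is generated by a finite algebra. A variety \textit{satisfies ACC} [\textit{DCC}] if its lattice of subvarieties satisfies the ascending [descending] chain condition. Each finite group generates a Cross variety \cite{OP}, so the join of two Cross varieties of groups is again Cross. Semigroups behave much less well. The problem of describing small semigroup varieties goes back to Evans \cite{Evans} and is unsolved in general. An account of these finiteness conditions can be found in \cite[Section~10]{SVV}.

M.~V.~Sapir \cite{Sapir} proved that the class of small semigroup varieties and the class of semigroup varieties satisfying DCC are closed under neither joins nor covers. His work leads to two questions.
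\begin{enumerate}
\item[(A)] (Jackson \cite[Question~3.15]{Jackson}) Can the join of two small semigroup varieties have uncountably many subvarieties?
\item[(B)] (Shevrin, Vernikov and Volkov \cite[Question~10.2]{SVV}) Is the class of semigroup varieties satisfying ACC closed under joins? Is it closed under covers?
\end{enumerate}
Both are listed as open in \cite[Subsections~7.1 and~7.2]{GLV}. Their analogues for varieties of monoids have been settled. Jackson and Lee \cite{JL} found two Cross varieties of monoids whose join has continuum many subvarieties, and Gusev \cite{Gusev19} found a pair of small varieties whose join, in addition, covers one of them. More recently, Cross varieties of aperiodic monoids were completely classified \cite{GLZ,Gusev26}. The monoid examples do not answer (A) or (B), because a monoid that is not a union of groups never generates a \emph{semigroup} variety satisfying ACC; see Lemma~\ref{L: degree}.

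The idea of joining a variety with its dual comes from the paper of Zhang and Luo \cite{ZL}. They take a finite monoid and its dual, each generating a Cross variety of monoids, whose join is a minimal non-finitely based variety. A canonical form reduces the identities that define subvarieties to a finite list. The basis of the join, on the other hand, involves infinite series of identities in which an arbitrarily long word is enclosed between two occurrences of one letter. Similar features appear here for semigroups that are close to bands. On one side only first occurrences of letters matter, and every identity can be reduced to a bounded number of letters. In the join with the dual side last occurrences matter as well, and the enclosed word can no longer be compressed.

Let $L_2^1$ and $R_2^1$ be the two-element left zero and right zero semigroups with an identity element adjoined. The main goal of this paper is to exhibit a Cross variety $\vU$ of aperiodic semigroups such that $\vU\vee\var\{R_2^1\}$ covers $\vU$ and has continuum many subvarieties (Theorem~\ref{T: main}). This join violates both ACC and DCC, and so does the join of $\vU$ with its dual. Hence the answer to (A) is affirmative and the answer to both parts of (B) is negative, even for aperiodic semigroups.

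In Section~\ref{S: small}, Evans's problem is solved for aperiodic varieties that exclude $L_2^1$ or $R_2^1$: such a variety is small if and only if all its nilsemigroups are nilpotent, and then it is Cross (Theorem~\ref{T: small}). In Section~\ref{S: join}, the variety $\vU$ is constructed and the two questions are answered. It is also shown there that no weaker restriction on bands suffices for Theorem~\ref{T: small} (Theorem~\ref{T: sharp}). We do not describe the small aperiodic varieties that contain both $L_2^1$ and $R_2^1$.

\section{Preliminaries}

From now on, all varieties are varieties of semigroups. General background on varieties can be found in \cite{BS}. A variety is \textit{aperiodic} if it satisfies $x^{r+1}\approx x^r$ for some $r\ge1$, or equivalently, if all its groups are trivial. The subvariety of $\vX$ defined by a set $\Sigma$ of identities is written $\vX\Sigma$, and the dual of $\vX$ is written $\overleftarrow{\vX}$.

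Let $\mathcal X^+$ and $\mathcal X^*$ be the free semigroup and the free monoid over a countably infinite alphabet $\mathcal X$. A \textit{substitution} is an endomorphism of $\mathcal X^+$; in particular, it erases no letter. For a word $\bw$ and $k\ge0$, we use the following notation:
\begin{itemize}
\item $|\bw|$ is the length of $\bw$, and $\con(\bw)$ is the set of its letters;
\item $\ini(\bw)$ [$\fin(\bw)$] is obtained from $\bw$ by keeping only the first [last] occurrence of each letter;
\item $\hd_k(\bw)$ [$\tl_k(\bw)$] is the prefix [suffix] of $\bw$ of length $k$, or $\bw$ itself if $|\bw|<k$.
\end{itemize}
If $\bw=\ba x\ba'$ with $\ba,\ba'\in\mathcal X^*$ and $x\notin\con(\ba)$, then $\tl_k(\ba)$ is the \textit{$k$-window} of $x$ in $\bw$. For nonempty words $\bu$ and $\bv$, write $\bu\sim_k\bv$ if
\[
\ini(\bu)=\ini(\bv),\qquad \hd_k(\bu)=\hd_k(\bv),\qquad \tl_k(\bu)=\tl_k(\bv),
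\]
and every letter has the same $k$-window in $\bu$ as in $\bv$. Thus $\sim_0$ records only $\ini$, while $\sim_1$ also records the last letter and the letter immediately before each first occurrence. The relations $\sim_0$ and $\sim_1$ are familiar from the word problems for varieties of bands \cite{GP}.

\begin{lemma}\label{L: bands}
\begin{enumerate}
\item The band $L_2^1$ satisfies $\bu\approx\bv$ if and only if $\ini(\bu)=\ini(\bv)$. The band $R_2^1$ satisfies $\bu\approx\bv$ if and only if $\fin(\bu)=\fin(\bv)$.
\item The relations $\sim_0$ and $\sim_1$ are fully invariant congruences on $\mathcal X^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is well known and gives (2) for $\sim_0$. Clearly $\sim_1$ is preserved by multiplication by a letter on either side. Let $\theta$ be a substitution. The first occurrence of a letter $a$ in $\theta(\bu)$ lies in the image of the first occurrence of $y$, where $y$ is the leftmost letter of $\ini(\bu)$ with $a\in\con(\theta(y))$. The letter before it, if there is one, either lies in this copy of $\theta(y)$ or is the last letter of the image of the $1$-window of $y$. So it is determined by $\theta$ and the $\sim_1$-class of $\bu$. The same holds for the last letter of $\theta(\bu)$.
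\end{proof}

A variety has \textit{finite degree} if every nilsemigroup in it is nilpotent. Let $\vC$ be the variety defined by $x^2\approx0$ and $xy\approx yx$.

\begin{lemma}[{\cite[Theorem~2]{SS} and \cite[Proposition~2.11]{Vernikov}}]\label{L: degree}
For a variety $\vX$, the following are equivalent:
\begin{enumerate}
\item $\vX$ has finite degree;
\item $\vC\nsubseteq\vX$;
\item for some $1\le i\le j\le n$ and $t\ge2$, the variety $\vX$ satisfies
\[
x_1\cdots x_n\approx x_1\cdots x_{i-1}(x_i\cdots x_j)^t x_{j+1}\cdots x_n.
\]
\end{enumerate}
\end{lemma}

The varieties $\vC\{x_1\cdots x_n\approx0\}$ form a strictly ascending chain. Hence every variety satisfying ACC has finite degree.

\section{Small aperiodic varieties that exclude $L_2^1$ or $R_2^1$}\label{S: small}

This section is devoted to the following result.

\begin{theorem}\label{T: small}
Let $\vX$ be an aperiodic variety that excludes at least one of the bands $L_2^1$ and $R_2^1$. Then the following are equivalent:
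\begin{enumerate}
\item $\vX$ is Cross;
\item $\vX$ is small;
\item $\vX$ satisfies ACC;
\item $\vX$ has finite degree.
\end{enumerate}
\end{theorem}

The theorem will be deduced from five lemmas. Given $k\ge1$, write $\bu\doteq\bv$ as an abbreviation for the identity
\[
p_1\cdots p_k\,\bu\,s_1\cdots s_k\approx p_1\cdots p_k\,\bv\,s_1\cdots s_k,
\]
where $p_1,\dots,p_k,s_1,\dots,s_k$ are distinct letters not occurring in $\bu\bv$. A variety satisfies $\bu\doteq\bv$ if and only if it satisfies $\bp\bu\bs\approx\bp\bv\bs$ for all words $\bp,\bs$ of length at least $k$. Hence the pairs $(\bu,\bv)$ for which $\bu\doteq\bv$ holds in a given variety form a fully invariant congruence, and this congruence contains all identities of the variety.

Put $\be=e_1\cdots e_k$, and let $\vW_k$ be the variety defined by
\begin{gather}
\be\doteq\be^2,\label{E: idem}\\
\be x\be y\be x\be\doteq\be x\be y\be.\label{E: left}
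\end{gather}
Note that \eqref{E: idem} implies $\bw\doteq\bw^2$ whenever $|\bw|\ge k$.

\begin{lemma}\label{L: in W}
If $\vX$ is an aperiodic variety of finite degree and $R_2^1\notin\vX$, then $\vX\subseteq\vW_k$ for some $k$.
\end{lemma}

\begin{proof}
Write the identity from Lemma~\ref{L: degree}(3) as $\bp\bw\bs\approx\bp\bw^t\bs$, where $\bw=x_i\cdots x_j$. The substitution $x_j\mapsto x_j\bw^{h-1}$ gives $\bp\bw^h\bs\approx\bp\bw^{ht}\bs$ for each $h\ge1$. If $\vX$ satisfies $x^{r+1}\approx x^r$, then it satisfies
\[
\bp\bw\bs\approx\bp\bw^{t^r}\bs\approx\bp\bw^{2t^r}\bs\approx\bp\bw^2\bs,
\]
and so it satisfies \eqref{E: idem} with $k=n$.

The quotient of $\mathcal X^+$ by the congruence $\doteq$ of $\vX$ belongs to $\vX$. In this quotient every word of length at least $k$ represents an idempotent. Let $e,a,b$ be the elements represented by $\be,\be x\be,\be y\be$, and put $f=ab$ and $g=aba$. Then $fg=g$, $gf=f$, and $e$ is an identity element for $f$ and $g$. If $f\ne g$, then $\{e,f,g\}$ is isomorphic to $R_2^1$, which is impossible. Therefore $f=g$, and this is \eqref{E: left}.
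\end{proof}

For the rest of the section, $k$ is fixed and \textit{window} means $k$-window.

\begin{lemma}\label{L: normal}
\begin{enumerate}
\item If $|\bw|\ge k$, $\ba\in\mathcal X^*$ and $\con(\ba)\subseteq\con(\bw)$, then $\vW_k$ satisfies $\bw\ba\,\tl_k(\bw)\doteq\bw$.
\item If $\bu\sim_k\bv$, then $\vW_k$ satisfies $\bu\doteq\bv$.
\item The variety $\vW_k$ is locally finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We begin with a version of the argument of Green and Rees \cite{GR}. If $\bw=\bw_1x\bw_2$, then
\[
\bw\doteq\bw_1(x\bw_2\bw)\doteq\bw_1(x\bw_2\bw)^2\doteq\bw x\cdot\bw_2\bw.
\]
Induction on $|\ba|$ now gives $\bw\doteq\bw\ba\br$ for some $\br\in\mathcal X^*$. Hence
\begin{equation}\label{E: waw}
\bw\ba\bw\doteq(\bw\ba)^2\br\doteq\bw\ba\br\doteq\bw.
\end{equation}
Let $\bt=\tl_k(\bw)$. By \eqref{E: idem} we have $\bw\bt\doteq\bw$, which settles the case when $\ba$ is empty. Otherwise \eqref{E: left} gives $\bt\bw\bt\ba\bt\bw\bt\doteq\bt\bw\bt\ba\bt$. Multiply on the left by $\bw$ and use $\bw\bt\doteq\bw\doteq\bw^2$ to obtain $\bw\ba\bt\bw\doteq\bw\ba\bt$. The left side equals $\bw$ by \eqref{E: waw}.

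(2) First we note the following.
\begin{enumerate}
\item[(\dag)] If $|\bw|\ge k$, $\con(\ba\ba')\subseteq\con(\bw)$ and $\tl_k(\bw\ba)=\tl_k(\bw\ba')$, then $\bw\ba\doteq\bw\ba'$.
\end{enumerate}
Indeed, $\bw\ba\bw\ba'\doteq\bw\ba$ by (1), and $\bw\ba\bw\ba'\doteq\bw\ba'$ by \eqref{E: waw}.

Let $\bu\sim_k\bv$. If one of these words is shorter than $k$, then they are equal. Otherwise let $x_1,\dots,x_r$ be the letters of $\bu$ that do not occur in $\hd_k(\bu)$, listed as in $\ini(\bu)$. Let $\bu_j$ and $\bv_j$ be the prefixes of $\bu$ and $\bv$ before the first $x_j$, and put $\bu_{r+1}=\bu$ and $\bv_{r+1}=\bv$. Then $\tl_k(\bu_j)=\tl_k(\bv_j)$ for all $j$. Applying (\dag) with $\bw=\hd_k(\bu)$ gives $\bu_1\doteq\bv_1$. Suppose that $\bu_j\doteq\bv_j$, and write $\bu_{j+1}=\bu_jx_j\ba$ and $\bv_{j+1}=\bv_jx_j\ba'$. The word $\bu_jx_j\ba'$ has the same last $k$ letters as $\bv_{j+1}$, and so as $\bu_{j+1}$. Therefore (\dag) yields $\bu_{j+1}\doteq\bu_jx_j\ba'\doteq\bv_{j+1}$. By induction, $\bu\doteq\bv$.

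(3) By (2), the value in $\vW_k$ of a word $\bp\bm\bs$ with $|\bp|=|\bs|=k$ depends only on $\bp$, $\bs$ and the $\sim_k$-class of $\bm$. Over a finite alphabet there are finitely many such classes.
\end{proof}

Put
\[
N=(2k+1)(8k+1)(k+1)^{16k+3}+16k+3.
\]
Let $\vY$ be any subvariety of $\vW_k$. Let $\vY'\supseteq\vY$ be the subvariety of $\vW_k$ defined by those identities of $\vY$ that involve at most $N$ letters. Our aim is to prove that $\vY'=\vY$. Fix an identity $\bu\approx\bv$ of $\vY$, and observe the following.
\begin{enumerate}
\item[($*$)] If a substitution $\eta$ takes at most $N$ values on $\con(\bu\bv)$, then $\vY'$ satisfies $\eta(\bu)\approx\eta(\bv)$.
\end{enumerate}
Indeed, identifying the letters with equal images turns $\bu\approx\bv$ into an identity of $\vY$ in at most $N$ letters, and $\eta(\bu)\approx\eta(\bv)$ is an instance of it.

Call a letter \textit{marked} if it occurs in one of the words $\hd_{2k}(\bu)$, $\tl_{2k}(\bu)$, $\hd_{2k}(\bv)$, $\tl_{2k}(\bv)$. There are at most $8k$ marked letters.

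\begin{lemma}\label{L: case A}
If $L_2^1\notin\vY$, then $\vY'$ satisfies $\bu\approx\bv$.
\end{lemma}

\begin{proof}
Take an identity of $\vY$ whose sides have different values of $\ini$, and multiply it on the right by a new letter. In the resulting identity there are distinct letters $a$ and $a'$ such that the first of the two to occur is $a$ on the left side and $a'$ on the right side.

Let $\bff=f_1\cdots f_k$, and let $(\bw,\bw')$ be either $(\be xy\bff,\be yx\bff)$ or $(\be x\bff,\be x^2\bff)$. Substitute $\bw$ for $a$, $\bw'$ for $a'$, and $\be$ for all other letters, and then multiply on the right by $\bff$. We obtain an identity
\[
\be^i\bw\ba\bff\approx\be^j\bw'\ba'\bff
\]
of $\vY$, where $i,j\ge0$ and $\con(\ba\ba')\subseteq\con(\bw)=\con(\bw')$. By \eqref{E: idem} and Lemma~\ref{L: normal}(1), $\vY$ satisfies $\bw\doteq\bw'$. This identity has at most $4k+2$ letters, so it holds in $\vY'$. Consequently, $\vY'$ satisfies $\bp\bm\bs\approx\bp\bm'\bs$ whenever $|\bp|=|\bs|=2k$ and $\con(\bm)=\con(\bm')$.

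Divide the unmarked letters of $\bu\bv$ into at most three classes, according to whether they occur in $\bu$ only, in $\bv$ only, or in both. Let $\eta$ fix the marked letters and send each unmarked letter to one fixed product of all letters of its class. By the previous paragraph, $\vY'$ satisfies $\bu\approx\eta(\bu)$ and $\bv\approx\eta(\bv)$. Since $\eta$ takes at most $8k+3$ values, ($*$) applies.
\end{proof}

In the next two lemmas, assume that $L_2^1\in\vY$ and that $\bu\approx\bv$ involves more than $N$ letters. Then $\ini(\bu)=\ini(\bv)$, and we can write
\[
\bu=\bp\bm\bs,\qquad \bv=\bp'\bm'\bs',\qquad |\bp|=|\bs|=|\bp'|=|\bs'|=k.
\]
Let $y_0,y_1,\dots,y_n$ be the unmarked letters in the order of their first occurrences. This order is the same in $\bm$ and $\bm'$. The window of $y_j$ in $\bm$ has length $k$ and coincides with its window in $\bu$, and likewise for $\bm'$ and $\bv$.

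\begin{lemma}\label{L: windows}
Using identities of the form $\bw\doteq\bw'$ that hold in $\vY'$, the words $\bm$ and $\bm'$ can be converted into words in which each of $y_1,\dots,y_n$ has the same window. The conversion does not change the values of $\ini$, $\hd_k$ and $\tl_k$ on either word.
\end{lemma}

\begin{proof}
Call a pair $(\bc,\bc')$ of words of length $k$ \textit{admissible} if $\vY$ satisfies
\begin{equation}\label{E: adm}
\bc\bc'\bc\,y\,\bc\doteq\bc\bc'\bc'\,y\,\bc,
\end{equation}
where $y\notin\con(\bc\bc')$. This identity has at most $4k+1$ letters, so it then holds in $\vY'$. Admissibility is preserved by substitutions that send letters to letters.

An admissible pair allows us to change a single window. Suppose that a word has the form $\bw y\br$, where $y\notin\con(\bw)$, $|\bw|\ge k$ and $\con(\bc\bc')\subseteq\con(\bw)$. Put $\bt=\tl_k(\bw y)$. The words
\[
\bw\cdot\bc\bc'\bc\,y\,\bc\cdot\bt\br\qquad\text{and}\qquad\bw\cdot\bc\bc'\bc'\,y\,\bc\cdot\bt\br
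\]
agree with $\bw y\br$ in $\ini$, $\hd_k$, $\tl_k$ and the windows of all letters other than $y$. The window of $y$ is $\bc$ in the first word and $\bc'$ in the second. So if the window of $y$ in $\bw y\br$ is one of $\bc,\bc'$, then Lemma~\ref{L: normal}(2) and \eqref{E: adm} change it to the other one and leave all the remaining data unchanged.

Now fix $j\ge1$, and let $\bc$ and $\bc'$ be the windows of $y=y_j$ in $\bm$ and $\bm'$. Let $\theta$ fix $y$ and the letters of $\bc\bc'$, and send all other letters to the first letter of $\bc$. Then
\[
\bc\bc'\theta(\bu)\bc\sim_k\bc\bc'\bc\,y\,\bc\qquad\text{and}\qquad\bc\bc'\theta(\bv)\bc\sim_k\bc\bc'\bc'\,y\,\bc.
\]
Thus $(\bc,\bc')$ is admissible by Lemma~\ref{L: normal}(2).

Let $P$ and $P'$ be the sets of letters that occur before the first $y$ in $\bm$ and $\bm'$, respectively. Then $y_0\in P\cap P'$. Let $\gamma$ [$\gamma'$] fix the letters of $P$ [$P'$] and send all other letters to $y_0$. These substitutions commute, $\gamma(\bc)=\bc$, and $\gamma'(\bc')=\bc'$. Applying $\gamma$, $\gamma'$ and $\gamma\gamma'$ to $(\bc,\bc')$ shows that the pairs
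\[
(\bc,\gamma(\bc')),\qquad(\gamma'(\bc),\bc'),\qquad(\gamma'(\bc),\gamma(\bc'))
\]
are admissible. All letters of $\gamma(\bc')$ and $\gamma'(\bc)$ lie in $P\cap P'$. Hence the window of $y$ can be changed in $\bm$ from $\bc$ to $\gamma(\bc')$, and in $\bm'$ from $\bc'$ to $\gamma'(\bc)$ and then to $\gamma(\bc')$. These changes do not affect $\ini$ or the other windows, so they can be made for all $j\ge1$ in turn.
\end{proof}

\begin{lemma}\label{L: case B}
The variety $\vY'$ satisfies $\bu\approx\bv$.
\end{lemma}

\begin{proof}
The conversion in Lemma~\ref{L: windows} replaces $\bu\approx\bv$ by an identity of $\vY$ that is equivalent to it in $\vY'$ and has the same marked letters. So we may assume that for each $j\ge1$, the letter $y_j$ has a common window $\bc_j$ in $\bm$ and $\bm'$.

Let $D$ consist of $y_0$ and the marked letters, so that $|D|\le8k+1$. Cut the sequence $y_1,\dots,y_n$ between $y_j$ and $y_{j+1}$ whenever these two letters are not adjacent in $\ini(\bm)$ or are not adjacent in $\ini(\bm')$. Each cut is caused by a letter of $D$ in one of these two words. We therefore obtain consecutive segments $B_1,\dots,B_r$ with $r\le16k+3$, each of which is a factor of both $\ini(\bm)$ and $\ini(\bm')$.

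Next we construct a set $E$ of letters. Initially, $E$ consists of $D$ and all letters that occur in the windows, in $\bm$ or in $\bm'$, of letters of $D$. Then, for $i=r,r-1,\dots,1$ in turn, let $A_i$ be the longest initial segment of $B_i$ contained in the current set $E$, and add to $E$ all letters that occur in the windows of letters of $A_i$. Each step multiplies $|E|$ by at most $k+1$, so at the end $|E|+r\le N$. The letters added at step $i$ lie in $D\cup B_1\cup\dots\cup B_{i-1}\cup A_i$. Hence the final set $E$ has the following properties:
\begin{enumerate}
\item[(a)] if $A_i\ne B_i$, then the first letter of $B_i\setminus A_i$ is not in $E$;
\item[(b)] the letters of $D\cup A_1\cup\dots\cup A_r$, and all letters in their windows, are in $E$.
\end{enumerate}
If $B_i\setminus A_i=\{y_g,\dots,y_h\}$ is nonempty, put
\[
\bz_i=\bc_gy_g\cdot\bc_{g+1}y_{g+1}\cdots\bc_hy_h.
\]
Let $\eta$ fix the letters of $E$ and send every letter of $B_i\setminus E$ to $\bz_i$. It takes at most $N$ values on $\con(\bu\bv)$.

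We claim that $\eta(\bm)\sim_k\bm$. The words $\hd_k(\bm)$ and $\tl_k(\bm)$ are fixed by $\eta$. The word $\ini(\bm)$ is a product of letters from $D\cup A_1\cup\dots\cup A_r$, which are fixed by $\eta$, and of segments $y_g\cdots y_h$ as above. For such a segment, $\eta(y_g)=\bz_i$ by (a), and the image of any other letter of the segment is either $\bz_i$ or that letter itself. Moreover, for $g\le j\le h$, every letter of $\bc_j$ either precedes $y_g$ in $\ini(\bm)$ or is one of $y_g,\dots,y_{j-1}$. Reading $\bm$ from left to right, we conclude that $\ini(\eta(\bm))=\ini(\bm)$ and that the first occurrences in $\eta(\bm)$ are located as follows.
\begin{itemize}
\item For a letter of $D\cup A_1\cup\dots\cup A_r$, it is the image of the first occurrence of that letter in $\bm$. Its window is unchanged by (b).
\item For $y_j\in B_i\setminus A_i$, it is the displayed occurrence of $y_j$ in the copy of $\bz_i$ that replaces the first $y_g$. Its window is $\bc_j$.
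\end{itemize}
This proves the claim. The same argument gives $\eta(\bm')\sim_k\bm'$.

Since $\eta$ fixes $\bp,\bs,\bp',\bs'$, Lemma~\ref{L: normal}(2) and ($*$) show that $\vY'$ satisfies $\bu\approx\eta(\bu)\approx\eta(\bv)\approx\bv$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T: small}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial, and (3)$\Rightarrow$(4) was noted after Lemma~\ref{L: degree}. Suppose that (4) holds. By duality we may assume that $R_2^1\notin\vX$, so $\vX\subseteq\vW_k$ for some $k$ by Lemma~\ref{L: in W}.

By Lemmas~\ref{L: case A} and~\ref{L: case B}, every subvariety of $\vW_k$ is defined within $\vW_k$ by identities in $N$ fixed letters. By Lemma~\ref{L: normal}(3), there are only finitely many such identities up to equivalence in $\vW_k$. As $\vW_k$ is finitely based, $\vX$ is small and finitely based. Finally, the varieties generated by the $\vX$-free semigroups of ranks $1,2,\dots$ form an ascending chain with join $\vX$. This chain stabilizes and these semigroups are finite, so $\vX$ is finitely generated.
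\end{proof}

\section{Subvarieties of $\vU\vee\var\{R_2^1\}$}\label{S: join}

For $i\in\{0,1\}$, write $\bu\equiv_i\bv$ if either $\bu=\bv$, or
\[
\bu=\bp\bm s\quad\text{and}\quad\bv=\bp\bm's,\qquad\text{where }|\bp|=4,\ s\in\mathcal X,\ \bm\sim_i\bm'.
\]
This is an equivalence relation. Multiplications and substitutions cannot shorten the common prefix $\bp$ or the common suffix $s$, and by Lemma~\ref{L: bands}(2) any surplus letters can be moved into the middle factors. So $\equiv_i$ is a fully invariant congruence. Let $\vU_0$ and $\vU$ be the varieties whose sets of identities are $\equiv_0$ and $\equiv_1$, respectively, and put
\[
\vV_0=\vU_0\vee\var\{R_2^1\},\qquad\vV=\vU\vee\var\{R_2^1\}.
\]
Thus $\vV_0$ [$\vV$] satisfies $\bu\approx\bv$ if and only if $\fin(\bu)=\fin(\bv)$ and $\bu\equiv_0\bv$ [$\bu\equiv_1\bv$]. All four varieties satisfy
\[
x_1x_2x_3x_4\,y\,x_5\approx x_1x_2x_3x_4\,y^2\,x_5,
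\]
so they are aperiodic and have finite degree.

\begin{lemma}\label{L: cover}
The variety $\vU$ is Cross, it contains $L_2^1$, and it is covered by $\vV$.
\end{lemma}

\begin{proof}
Every identity of $\vU$ preserves $\ini$, so $L_2^1\in\vU$. Since $xytxyt\sim_1xytyxt$, some identity of $\vU$ does not preserve $\fin$. Hence $R_2^1\notin\vU$, so that $\vU\ne\vV$ and $\vU$ is Cross by Theorem~\ref{T: small}.

Suppose that $\vU\subseteq\vY\subsetneq\vV$. Then $R_2^1\notin\vY$, so $\vY$ satisfies an identity $\bu\approx\bv$ with $\fin(\bu)\ne\fin(\bv)$ and $\con(\bu)=\con(\bv)$. Choose distinct letters $x$ and $y$ such that the last of the two to occur is $x$ in $\bu$ and $y$ in $\bv$.

Let $\bm\sim_1\bm'$, and let $t$ be the common last letter of these words. Let $\theta$ send $x$ to $\bm$, $y$ to $\bm'$, and all other letters to $t$. Then $\bm\theta(\bu)\sim_1\bm$ and $\bm\theta(\bv)\sim_1\bm\sim_1\bm'$. Also $\fin(\bm\theta(\bu))=\fin(\bm)$ and $\fin(\bm\theta(\bv))=\fin(\bm')$. So for any word $\bp$ of length four and any letter $s$, the variety $\vY$ satisfies
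\[
\bp\bm s\approx\bp\bm\theta(\bu)s\approx\bp\bm\theta(\bv)s\approx\bp\bm's.
\]
Thus $\vY$ satisfies every identity of $\vU$, that is, $\vY=\vU$.
\end{proof}

Let $b,c,d,z,y_1,y_2,\dots$ be distinct letters. All identities considered below have sides of the form $dcbz\,\bm\,z$. The two occurrences of $z$ severely restrict how such an identity can be applied.

\begin{lemma}\label{L: frame}
Let $\theta$ be a substitution, and suppose that
\[
dcbz\,\bw\,z=\ba\,\theta(dcbz\,\bm\,z)\,\ba',
\]
where $\ba,\ba'\in\mathcal X^*$, $z\notin\con(\bw)$ and $b\in\con(\bm)$. Define $\bg,\bg'\in\mathcal X^*$ by $dcbz\,\bg=\ba\,\theta(dcbz)$ and $\bg'z=\theta(z)\ba'$, so that $\bw=\bg\,\theta(\bm)\,\bg'$. Then one of the following holds:
\begin{enumerate}
\item $\theta(b)$ is a factor of $\bg$;
\item $\bg$ and $\bg'$ are empty, and $\theta$ fixes $b$, $c$ and $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
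The word $\theta(b)$ is a factor of $\bw$, so it does not contain $z$. Hence the copy of $\theta(b)$ in $\ba\,\theta(d)\theta(c)\theta(b)\theta(z)=dcbz\,\bg$ lies either within $\bg$ or within $dcb$. In the latter case, comparing lengths shows that $\ba$ is empty, $\theta$ fixes $d$, $c$ and $b$, and $\theta(z)=z\bg$. Then $\bg'z=z\bg\ba'$. Since $z\notin\con(\bg')$, the words $\bg'$ and $\bg$ are empty.
\end{proof}

For $n\ge2$, put
\[
\bq_n=y_{2n-1}\,(y_{2n-3}y_{2n})(y_{2n-5}y_{2n-2})\cdots(y_1y_4)\,y_2.
\]
For instance, $\bq_2=y_3y_1y_4y_2$ and $\bq_3=y_5y_3y_6y_1y_4y_2$. Each of $y_1,\dots,y_{2n}$ occurs in $\bq_n$ exactly once. These words are a variant of the oscillating permutations, a standard source of infinite antichains in the theory of permutation patterns.

\begin{lemma}\label{L: zigzag}
Let $\ell\ge n\ge2$, and let $\theta$ be a substitution with $y_1\in\con(\theta(y_1))$. Let $\bw$ be obtained from $\theta(y_1\cdots y_{2\ell}\,\bq_\ell)$ by deleting all letters other than $y_1,\dots,y_{2n}$. If $\ini(\bw)=y_1\cdots y_{2n}$ and $\fin(\bw)=\bq_n$, then $y_{2n}$ occurs in $\theta(y_1\cdots y_{2n})$.
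\end{lemma}

\begin{proof}
Let $1\le i<n$, and suppose that $y_{2i-1}$ occurs in $\theta(y_1\cdots y_{2i})$. This is true for $i=1$. Let $\bq$ be the suffix of $\bq_\ell$ that begins with $y_{2i-1}$. Then
\[
\con(\bq)=\{y_1,\dots,y_{2i}\}\cup\{y_{2i+2}\},
\]
so $y_{2i-1}$ occurs in the suffix $\theta(\bq)$ of $\theta(y_1\cdots y_{2\ell}\,\bq_\ell)$. As $\fin(\bw)=\bq_n$, the last $y_{2i+2}$ comes after the last $y_{2i-1}$. Thus $y_{2i+2}$ occurs in $\theta(\bq)$, and therefore in the prefix $\theta(y_1\cdots y_{2i+2})$. As $\ini(\bw)=y_1\cdots y_{2n}$, the letter $y_{2i+1}$ occurs in this prefix too. So the argument can be repeated with $i+1$ in place of $i$. The step $i=n-1$ gives the assertion.
\end{proof}

For $n\ge2$, put $\br_n=cy_1\cdot cy_2\cdots cy_{2n-1}\cdot dy_{2n}$, and consider the identities
\begin{align*}
\sigma_n:&\quad dcbz\cdot\br_n\,b\,\bq_n\cdot z\approx dcbz\cdot\br_n\,db\,\bq_n\cdot z,\\
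\tau_n:&\quad dcbz\cdot y_1\cdots y_{2n-1}\,b\,y_{2n}\,b\,\bq_n\cdot z\approx dcbz\cdot y_1\cdots y_{2n-1}\,y_{2n}\,b\,\bq_n\cdot z.
\end{align*}
They all hold in $R_2^1$, so applying them to a word never changes $\fin$.

\begin{lemma}\label{L: sigma}
For each $n\ge2$, the variety $\vV\{\sigma_\ell\mid\ell\ge2,\ \ell\ne n\}$ does not satisfy $\sigma_n$.
\end{lemma}

\begin{proof}
Let $K$ be the set of words equal in $\vV$ to the left side of $\sigma_n$. It consists of the words $dcbz\,\bw\,z$ such that
\begin{equation}\label{E: class}
\bw\sim_1\br_nb\bq_n\qquad\text{and}\qquad\fin(\bw)=cdb\,\bq_n.
\end{equation}
The right side of $\sigma_n$ is not in $K$, since the $1$-window of $b$ in $\br_ndb\bq_n$ is $d$ and not $y_{2n}$. It therefore suffices to show that for $\ell\ne n$, a single application of $\sigma_\ell$, in either direction, cannot lead out of $K$.

Suppose that such an application, with substitution $\theta$, converts $dcbz\,\bw\,z\in K$ into a word outside $K$. In the notation of Lemma~\ref{L: frame}, the new word is $dcbz\,\bw'z$, where
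\[
\bw=\bg\,\theta(\br_\ell)\,\theta(d)^{\varepsilon}\,\theta(b)\,\theta(\bq_\ell)\,\bg',\qquad
\bw'=\bg\,\theta(\br_\ell)\,\theta(d)^{1-\varepsilon}\,\theta(b)\,\theta(\bq_\ell)\,\bg'
\]
and $\varepsilon\in\{0,1\}$. Since $\fin$ is preserved, $\bw\not\sim_1\bw'$. All letters of $\theta(d)$ occur in $\theta(\br_\ell)$, so $\bw$ and $\bw'$ have the same $\ini$ and the same last letter. The only first occurrence whose $1$-window can change is the first letter of the displayed factor $\theta(b)$. Hence this letter does not occur in $\bg\,\theta(\br_\ell)$. By Lemma~\ref{L: frame},
\[
\bw=c\,\theta(y_1)\cdots c\,\theta(y_{2\ell-1})\cdot d\,\theta(y_{2\ell})\cdot d^{\varepsilon}\,b\,\theta(\bq_\ell),
\]
and none of the words $\theta(y_1),\dots,\theta(y_{2\ell})$ contains $b$.

So $b$ occurs in $\bw$ only once, and the second condition in \eqref{E: class} gives $\fin(\theta(\bq_\ell))=\bq_n$. In particular, $\theta(y_1),\dots,\theta(y_{2\ell})$ are words in $y_1,\dots,y_{2n}$. By the first condition in \eqref{E: class}, the first occurrences of $y_1,\dots,y_{2n}$ in $\bw$ come in this order. Each of the first $2n-1$ of them immediately follows $c$, and the last one immediately follows $d$. Thus each of them is the first letter of one of the displayed factors $\theta(y_1),\dots,\theta(y_{2\ell})$. It follows that $n\le\ell$, that $\theta(y_1)$ begins with $y_1$, and that $y_{2n}$ does not occur in $\theta(y_1\cdots y_{2\ell-1})$. Since $\ell\ne n$, we have $2n\le2\ell-1$. This contradicts Lemma~\ref{L: zigzag}.
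\end{proof}

\begin{lemma}\label{L: tau}
For each $n\ge2$, the variety $\vV_0\{\tau_\ell\mid\ell>n\}$ does not satisfy $\tau_n$.
\end{lemma}

\begin{proof}
The set $K$ of words equal in $\vV_0$ to the left side of $\tau_n$ consists of the words $dcbz\,\bw\,z$ such that
\[
\ini(\bw)=y_1\cdots y_{2n-1}\,b\,y_{2n}\qquad\text{and}\qquad\fin(\bw)=b\,\bq_n.
\]
It does not contain the right side of $\tau_n$. Suppose that a single application of $\tau_\ell$ with $\ell>n$ converts $dcbz\,\bw\,z\in K$ into a word outside $K$. In the notation of Lemma~\ref{L: frame},
\[
\bw=\bg\,\theta(y_1\cdots y_{2\ell-1})\,\theta(b)^{\varepsilon}\,\theta(y_{2\ell}\,b\,\bq_\ell)\,\bg'
\]
for some $\varepsilon\in\{0,1\}$, and replacing $\varepsilon$ by $1-\varepsilon$ changes $\ini(\bw)$. So some letter of $\theta(b)$ does not occur in $\bg\,\theta(y_1\cdots y_{2\ell-1})$. By Lemma~\ref{L: frame},
\[
\bw=\theta(y_1\cdots y_{2\ell-1})\,b^{\varepsilon}\,\theta(y_{2\ell})\,b\,\theta(\bq_\ell),
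\]
and $b$ does not occur in the prefix $\theta(y_1\cdots y_{2\ell-1})$. Since $b$ precedes $y_{2n}$ in $\ini(\bw)$, the letter $y_{2n}$ does not occur in this prefix either. On the other hand, $\theta(y_1)$ begins with $y_1$, and deleting $b$ from $\bw$ shows that the hypotheses of Lemma~\ref{L: zigzag} are satisfied. Hence $y_{2n}$ occurs in $\theta(y_1\cdots y_{2n})$, where $2n\le2\ell-1$. This is a contradiction.
\end{proof}

We can now answer questions (A) and (B).

\begin{theorem}\label{T: main}
The aperiodic varieties $\vU$, $\overleftarrow{\vU}$ and $\var\{R_2^1\}$ are Cross. The variety $\vV=\vU\vee\var\{R_2^1\}$ covers $\vU$ and is contained in $\vU\vee\overleftarrow{\vU}$. The set of all subsets of a countably infinite set, ordered by inclusion, order-embeds in the subvariety lattice of $\vV$. Consequently, both $\vV$ and $\vU\vee\overleftarrow{\vU}$ have continuum many subvarieties and violate ACC and DCC.
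\end{theorem}

\begin{proof}
By Lemma~\ref{L: cover}, $\vU$ is Cross and $\vV$ covers $\vU$. By duality, $\overleftarrow{\vU}$ is Cross and contains $R_2^1$. So $\vV\subseteq\vU\vee\overleftarrow{\vU}$, and $\var\{R_2^1\}$ is Cross by Theorem~\ref{T: small}. For $I\subseteq\{2,3,\dots\}$, put
\[
\vV_I=\vV\{\sigma_\ell\mid\ell\ge2,\ \ell\notin I\}.
\]
By Lemma~\ref{L: sigma}, $\vV_I$ satisfies $\sigma_n$ if and only if $n\notin I$. Hence $\vV_I\subseteq\vV_J$ if and only if $I\subseteq J$.
\end{proof}

Finally, the restriction on bands in Theorem~\ref{T: small} is the best possible.

\begin{theorem}\label{T: sharp}
For a variety $\vB$ of bands, the following are equivalent:
\begin{enumerate}
\item every aperiodic variety of finite degree whose bands all lie in $\vB$ is Cross;
\item every aperiodic variety of finite degree whose bands all lie in $\vB$ satisfies ACC;
\item $\vB$ excludes at least one of $L_2^1$ and $R_2^1$.
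\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T: small} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. Suppose that $\vB$ contains both $L_2^1$ and $R_2^1$, and let $\bu\approx\bv$ be an identity of $\vB$. Then $\ini(\bu)=\ini(\bv)$ and $\fin(\bu)=\fin(\bv)$. Let $x$ and $y$ be the common first and last letters of $\bu$ and $\bv$. The variety $\vV_0$ satisfies $x^4\bu y\approx x^4\bv y$, and in a band this identity reduces to $\bu\approx\bv$. So all bands in $\vV_0$ lie in $\vB$. The variety $\vV_0$ is aperiodic and has finite degree. By Lemma~\ref{L: tau}, its subvarieties $\vV_0\{\tau_\ell\mid\ell>n\}$, $n=1,2,\dots$, form a strictly ascending chain. Hence (2) fails.
\end{proof}

\end{document}
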